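\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ip}[2]{(#1\,|\,#2)}
\newcommand{\syn}[2]{\langle #1,#2\rangle}

\title{Limit States for Clifford Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em Clifford cellular automaton} is a shift-commuting automorphism $\alpha$
of a quantum spin lattice which permutes the Pauli strings up to phases. When
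$\alpha$ has no {\bf solitons}, the sequence $\varphi\circ\alpha^n$ is expected
to approach the infinite-temperature state for most initial states $\varphi$.
Convergence in density is known for generic product states, and for short-range
entangled states which are already close to equilibrium.

Here we determine the limit for every shift-invariant or periodic {\bf factor}
state, and in particular for every such pure state, on $\Z^D$ with qudits of
prime dimension. If no Pauli string stabilizes $\varphi$, then $\varphi$
thermalizes along all times. In general, $\varphi\circ\alpha^n$ approaches a
periodic cycle of stabilizer mixed states, with polylogarithmically many
exceptional times for each observable and each accuracy. The cycle is the
infinite-temperature state unless some Pauli string stabilizes
$\varphi\circ\alpha^n$ along an arithmetic progression. We also characterize the
automata which thermalize all mixing states, and we show that the
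infinite-temperature state is never the only shift-invariant stationary state.
\end{abstract}

\section{Introduction}

Fix a prime $p$, and place $N$ quantum systems of dimension $p$ ({\bf qudits})
at each site of $\Z^D$. The observables form a C$^*$-algebra $\A$. It is the
closed span of the {\bf Pauli strings}, the finite tensor products of
generalized Pauli matrices. A {\bf Clifford cellular automaton} (CCA) is an
automorphism $\alpha$ of $\A$ which commutes with the shifts and sends every
Pauli string to a multiple of a Pauli string. Given a state $\varphi$ on $\A$,
we want to understand the sequence $\{\varphi\circ\alpha^n\}_{n\in\N}$ in the
weak* topology.

The obvious candidate for a limit is the tracial, or infinite-temperature, state
$\tr$. We say that $\alpha$ {\bf strongly thermalizes} $\varphi$ if
$\varphi\circ\alpha^n\to\tr$. It {\bf weakly thermalizes} $\varphi$ if this
holds as $n$ runs through some set of density $1$. One obstruction is a {\bf
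soliton}: a nontrivial Pauli string which some power of $\alpha$ only shifts.
The problem is to decide which states are thermalized when there are no solitons.

G\"utschow, Uphoff, Werner and Zimbor\'as \cite{GUWZ} took up this problem for a
chain with one qubit per site. They showed that soliton-free (`fractal')
automata thermalize shift-invariant stabilizer states, and they argued that the
same holds for shift-invariant product states. They also suspected that $\tr$ is
the only shift-invariant state fixed by such an automaton.

Kapustin and Radamovich \cite{KR} found a gap in the argument for product
states, and repaired it with weak thermalization as the conclusion. For qubits,
and any $D$ and $N$, they proved weak thermalization of generic product states,
of their images under CCA, and of short-range entangled states sufficiently
close to $\tr$. Their proofs use the two-step scheme which Pivato and Yassawi
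\cite{PY1,PY2} devised for classical linear automata. One shows that long
strings have small expectation ({\bf harmonic mixing}), and that the automaton
makes strings long ({\bf diffusion}). Diffusion in density is equivalent to the
absence of solitons, by a theorem of Hellouin de Menibus, Salo and Theyssier
\cite{HST}. Kapustin and Radamovich expect generic states to thermalize, and
give numerical evidence for states beyond their theorems. They also leave open
whether a reversible soliton-free automaton diffuses along all times. The case
of Gibbs states is raised in \cite{Kap}. The recent preprint \cite{Cat} also
considers strongly diffusive CCA and Gibbs states, and we claim no priority on
those two points.

\medskip

In this paper we solve the problem for all shift-invariant or periodic factor
states. This class contains every such pure state, whether short-range
entangled, topologically ordered or critical. No rate of decay of correlations
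is assumed, and no closeness to equilibrium. Such states need not be
harmonically mixing, so we change the quantity in the scheme of \cite{PY1,PY2}:
the length of a string is replaced by the length of its {\em syndrome}, a list
of commutators which depends on the state.

In \S\ref{S:all} we show that injective syndromes diffuse along all times, and
in \S\ref{S:density} that arbitrary syndromes diffuse outside a very thin set of
times. In \S\ref{S:HM} we show that every mixing state is harmonically mixing
relative to a suitable syndrome. The main results follow in \S\ref{S:main}. A
factor state without Pauli stabilizers is strongly thermalized (Theorem
\ref{T:strong}). Any other factor state is weakly thermalized unless a
stabilizer persists along an arithmetic progression of times, and in all cases
we identify the limit (Theorem \ref{T:limit}). When $N=1$, every mixing state is
strongly thermalized (Corollary \ref{C:one}). Finally, in \S\ref{S:obs}, we
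characterize the CCA which thermalize all mixing states, and we disprove the
uniqueness suspected in \cite{GUWZ}.

\section{Preliminaries}

\subsection{Pauli Strings and Syndromes}

Let $\T$ be the unit circle and $\zeta=e^{2\pi i/p}$. Let $X,Z$ be the shift and
clock matrices on $\mathbb{C}^p$, so that $ZX=\zeta XZ$. For $y\in\Z^D$, let
$\tau_y$ be the shift automorphism of $\A$. Put
\[
 R=\F_p[x_1^{\pm1},\dots,x_D^{\pm1}],\qquad P=R^{2N},
\]
and let $Q$ be the fraction field of $R$. The units of $R$ are the elements
$cx^y$ with $c\in\F_p^\times$. The {\bf weight} $\wt(w)$ of
$w=\sum_y w_yx^y\in R^s$ is the number of $y$ with $w_y\ne0$.

If $w\in P$ and $w_y=(a_y,b_y)\in\F_p^N\times\F_p^N$, then the corresponding
Pauli string is $W(w)=\bigotimes_{y}\bigotimes_{i=1}^N X^{a_{y,i}}Z^{b_{y,i}}$.
We have $\tr\,W(w)=0$ for $w\neq0$, and
\[
 W(u)W(w)\in\T\,W(u+w),\qquad W(u)W(w)=\zeta^{\omega(u,w)}W(w)W(u),\qquad
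 \tau_yW(w)=W(x^yw).
\]
Here $\omega$ is a nondegenerate, shift-invariant, alternating $\F_p$-bilinear
form on $P$. The {\bf syndrome} of $w$ with respect to $u$ is
\[
 \syn{u}{w}=\sum_{y\in\Z^D}\omega(x^yu,w)\,x^y\ \in R.
\]
Its weight is the number of shifts of $W(u)$ which fail to commute with $W(w)$.
For $r,r'\in R$ we have $\syn{ru}{r'w}=\bar r\,r'\syn{u}{w}$, where
$\bar r(x)=r(x^{-1})$.

A subgroup $V\subset P$ is {\bf isotropic} if $\omega$ vanishes on $V\times V$.
For a submodule, this is the same as the vanishing of $\syn{\cdot}{\cdot}$ on
$V\times V$. A submodule $V$ is {\bf saturated} if $V=P\cap QV$.

For any subgroup $V\subset P$ there is a unital positive map $E_V:\A\to\A$ which
fixes $W(w)$ for $w\in V$ and kills it for $w\notin V$. It is the average of the
automorphisms $W(w)\mapsto\chi(w)W(w)$ over the characters $\chi$ of $P/V$.

\subsection{States}

Let $\varphi$ be a shift-invariant state, with GNS representation
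$(\mathcal H,\pi,\Omega)$. Inner products $\ip{\cdot}{\cdot}$ are linear in the
second variable, and we omit $\pi$ from the notation. The shifts are implemented
by unitaries $U_y$ which fix $\Omega$. Let $\M$ be the von Neumann algebra
generated by $\A$ on $\mathcal H$, and let $\M'$ be its commutant.

We call $\varphi$ {\bf mixing} if it is shift-invariant and
$\varphi(A\,\tau_yB)\to\varphi(A)\varphi(B)$ as $|y|\to\infty$, for all
$A,B\in\A$. Equivalently, $\ip{\xi}{U_y\xi}\to0$ for all $\xi\perp\Omega$. We
call $\varphi$ a {\bf factor state} if the centre of $\M$ is trivial. Pure
states and product states are factor states, and so are their images under any
automorphism of $\A$. Every shift-invariant factor state is mixing. Indeed, a
weak limit point of $\tau_yB$ as $|y|\to\infty$ is central, hence scalar, hence
equal to $\varphi(B)$. See \cite{BR} for these notions.

A {\bf stabilizer} of $\varphi$ is an element $w\in P$ with
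$|\varphi(W(w))|=1$. Equivalently, $W(w)\Omega$ is a multiple of $\Omega$. The
state is {\bf harmonically mixing} if $\varphi(W(w))\to0$ as $\wt(w)\to\infty$.

\subsection{Clifford Cellular Automata}

A CCA $\alpha$ has a {\bf matrix} $L\in\mathrm{GL}_{2N}(R)$, defined by
$\alpha(W(w))\in\T\,W(Lw)$. It preserves $\omega$, and every matrix in
$\mathrm{GL}_{2N}(R)$ which preserves $\omega$ comes from a CCA \cite{SVW}. Thus
\[
 |\varphi(\alpha^nW(v))|=|\varphi(W(L^nv))|.
\]
A soliton is a nonzero $v\in P$ with $L^nv=x^yv$ for some $n\ge1$ and
$y\in\Z^D$.

Let $K$ be the splitting field over $Q$ of the characteristic polynomial of $L$.
Let $\Gamma$ be the group of units of the integral closure of $R$ in $K$. Since
$L$ is invertible over $R$, its eigenvalues lie in $\Gamma$. By considering
$\det(L^n-x^y)$, we see that
\begin{equation}\label{E:soliton}
 L\text{ is soliton-free}\iff
 \text{no eigenvalue $\lambda$ of $L$ has $\lambda^n=x^y$ with $n\geq1$, $y\in\Z^D$.}
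\end{equation}
In that case no positive power of an eigenvalue lies in $Q$, because
$\Gamma\cap Q=R^\times$.

Call a set $\mathbb B\subset\N$ {\bf thin} if there is a constant $C$ such that
every interval of length $M\ge1$ contains at most $C(1+\log M)^C$ elements of
$\mathbb B$. Thin sets have density zero, and a finite union of thin sets is
thin. Suppose that, for each $v\neq0$ and $\epsilon>0$, the set of $n$ with
$|\varphi(W(L^nv))|\ge\epsilon$ has density zero. Since $P$ is countable, the
usual diagonal argument then shows that $\varphi$ is weakly thermalized.

If $\varphi$ is only {\bf periodic}, that is, invariant under the shifts in
$q\Z^D$, we regard each cube of side $q$ as one site. This replaces $N$ by
$Nq^D$ and creates no solitons. So our results for general $N$ apply to periodic
states as well.

\section{Diffusion of injective syndromes}\label{S:all}

Over $\F_2$, the polynomial $(1+x)^n$ has weight $2$ whenever $n$ is a power of
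$2$. The next result shows that invertibility rules out such recurrences.

\begin{prop}\label{P:all}
Let $L\in\mathrm{GL}_{2N}(R)$ be soliton-free, and let $S:P\to R^s$ be
$R$-linear and injective. Then $\wt(SL^nv)\to\infty$ for every nonzero $v\in P$.
\end{prop}

\begin{proof}
Suppose that the weight is bounded along an infinite set of $n$. After passing
to a subsequence, $SL^nv=\sum_j x^{y_j(n)}c_j$, with a fixed finite list of
vectors $c_j$. Pass to a further subsequence on which each difference
$y_j(n)-y_{j'}(n)$ is either constant, or tends to infinity with a limiting
direction. Collect the terms whose differences are constant. We may then assume
that $c_j\in R^s$ are fixed, and that all differences with $j\ne j'$ are of the
second kind.

Let $V\subset K^{2N}$ be the $K$-span of the vectors $L^nv$, $n\ge0$. Choose a
nonzero linear form $\ell$ on $V$ with $\ell\circ L=\lambda\ell$, where
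$\lambda$ is an eigenvalue of $L$. Since $v$ is cyclic, we can normalize
$\ell(v)=1$. The map $S$ stays injective over $K$, so $\ell=\ell'\circ S$ on $V$
for some linear form $\ell'$ on $K^s$. Apply $\ell'$ and discard the zero terms.
Along our subsequence we get
\begin{equation}\label{E:sparse}
 \lambda^n=\sum_j b_j\,x^{y_j(n)},\qquad\text{with fixed } b_j\in K^\times .
\end{equation}

Call $t\in\mathbb R^D$ {\em admissible} if it is orthogonal to none of the
finitely many limiting directions. Let $\nu_t$ be the valuation on $Q$ given on
$R$ by $\nu_t(\sum a_yx^y)=\min\{t\cdot y: a_y\neq0\}$. Let $\nu$ be any
extension of $\nu_t$ to $K$. If $t$ is admissible, then
$|t\cdot(y_j(n)-y_{j'}(n))|\to\infty$ for $j\neq j'$. So the terms of
\eqref{E:sparse} have distinct valuations for large $n$, and
\[
 n\,\nu(\lambda)=\min_j\ t\cdot y_j(n)+O(1).
\]
Hence $\nu(\lambda)$ does not depend on the extension $\nu$. Since $K/Q$ is
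normal, it follows that all conjugates of $\lambda$ have the same valuation.

Let $T^e+a_1T^{e-1}+\dots+a_e$ be the minimal polynomial of $\lambda$ over $Q$.
By Gauss's lemma it divides the characteristic polynomial of $L$ in $R[T]$. So
each $a_i$ lies in $R$, and $a_e$ divides $\det L$. Thus $a_e=cx^b$ is a unit.
For admissible $t$, all roots therefore have valuation $t\cdot b/e$, and
$\nu_t(a_i)\ge i\,t\cdot b/e$. The same holds for $-t$. So every exponent $y$
occurring in $a_i$ satisfies $t\cdot y=i\,t\cdot b/e$. The admissible vectors
span $\mathbb R^D$, so $y=ib/e$.

Consequently $\lambda x^{-b/e}$, computed in an algebraic closure of $Q$, is a
nonzero root of a monic polynomial over $\F_p$. It is therefore a root of unity.
This contradicts \eqref{E:soliton}.
\end{proof}

Taking $S$ to be the identity, we see that every soliton-free CCA is strongly
diffusive in the sense of \cite{KR}.

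\section{Diffusion of arbitrary syndromes}\label{S:density}

If $S$ has a kernel, then several eigenvalues contribute to $SL^nv$, and they
can cancel infinitely often (see Example \ref{Ex:weak}). To count these
cancellations we use unit equations.

The group $\Gamma$ is the unit group of a finitely generated domain, so it is
finitely generated, by Roquette's theorem \cite[Ch.~2, \S7]{Lang}. Also
$\Gamma\cap K^p=\Gamma^p$. Indeed, if $\delta\in K$ and $\delta^p\in\Gamma$,
then both $\delta$ and $\delta^{-1}$ are integral over $R$.

Fix $h\geq1$ and $b_0,\dots,b_h\in K^\times$. A {\bf nondegenerate solution} is
a tuple $g\in\Gamma^{h+1}$ with $g_0=1$ and $\sum_ib_ig_i=0$, such that no
nonempty proper subsum vanishes. Such solutions were studied by Voloch
\cite{Vol} and described in general by Derksen and Masser \cite{DM}. We need
only the following count, for which we give a direct proof.

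\begin{lemma}\label{L:unit}
For each $l\ge0$, the nondegenerate solutions lie in at most
$[\Gamma:\Gamma^p]^{h(h-1)}(l+1)^{h-1}$ classes modulo $\Gamma^{p^l}$.
\end{lemma}

\begin{proof}
Let $K_j=K^{p^j}$. For a nondegenerate solution $g$, put
\[
 V_j(g)=\Bigl\{c\in K_j^{\,h+1}:\ \sum_i c_ib_ig_i=0\Bigr\},\qquad
 d_j=\dim_{K_j}V_j(g).
\]
Then $(1,\dots,1)\in V_j(g)$ and $1\le d_j\le h$. A basis of $V_{j+1}(g)$ lies
in $V_j(g)$ and stays independent over $K_j$, so $d_{j+1}\le d_j$. Call $j$ a
{\em drop} of $g$ if $d_{j+1}<d_j$. There are at most $h-1$ drops. If $j$ is not
a drop, then $V_j(g)$ is spanned by $V_{j+1}(g)$, so its reduced echelon basis
has entries in $K_{j+1}$.

\smallskip
{\bf Claim:} {\em Let $g,g'$ be nondegenerate solutions which agree modulo
$\Gamma^{p^j}$. If $j$ is a drop of neither, then they agree modulo
$\Gamma^{p^{j+1}}$.}
\smallskip

Write $g_i'=\gamma_ig_i$, with $\gamma_i\in\Gamma^{p^j}$ and $\gamma_0=1$. The
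diagonal matrix with entries $\gamma_i$ maps $V_j(g')$ onto $V_j(g)$. So the two
spaces have the same pivot columns. Let their reduced echelon bases be
$e_i+\sum_k a_{ik}e_k$ for $g$, and $e_i+\sum_k a'_{ik}e_k$ for $g'$, where $i$
runs over the pivot columns and $k$ over the others. Then
$a_{ik}=a'_{ik}\gamma_k/\gamma_i$. Hence $\gamma_k/\gamma_i\in K_{j+1}$ whenever
$a_{ik}\ne0$.

Let $I=\{i:\gamma_i\in K_{j+1}\}$, which contains $0$. We have shown that each
basis vector of $V_j(g)$ is supported either in $I$ or in its complement. So
$V_j(g)$ is preserved by the projection onto the coordinates in $I$. Projecting
$(1,\dots,1)$ gives $\sum_{i\in I}b_ig_i=0$. By nondegeneracy,
$I=\{0,\dots,h\}$. Since $\Gamma\cap K^p=\Gamma^p$, each $\gamma_i$ lies in
$\Gamma^{p^{j+1}}$. This proves the claim.

There are at most $(l+1)^{h-1}$ possibilities for the set of drops below $l$.
Fix one, and count the classes modulo $\Gamma^{p^j}$ of the corresponding
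solutions, for $j=0,\dots,l$. There is at most one class for $j=0$. By the
claim, the number does not grow from $j$ to $j+1$ unless $j$ is a drop. At a
drop it grows by a factor of at most $[\Gamma:\Gamma^p]^h$.
\end{proof}

For the rest of the paper, fix $m=m(L)\geq1$ such that $L^m$ is diagonalizable
over $K$, and no quotient of two distinct eigenvalues of $L^m$ is a root of
unity. To get such an $m$, multiply a power of $p$ exceeding $2N$ by the orders
of all roots of unity which are quotients of eigenvalues of $L$.

\begin{prop}\label{P:density}
Let $L$ be soliton-free, let $u,v\in P$, and put $r_k=\syn{u}{L^{km}v}$. If
$r_k\ne0$ for some $k\geq0$, then $\{k\in\N:\wt(r_k)\le H\}$ is thin for every
$H$.
\end{prop}

\begin{proof}
We can write $r_k=\sum_{i=1}^e c_i\mu_i^k$, where $e\ge1$, $c_i\in K^\times$,
and the $\mu_i$ are distinct eigenvalues of $L^m$. If $\wt(r_k)\le H$, then
\[
 \sum_{i=1}^e c_i\mu_i^k-\sum_{j} a_jx^{y_j}=0,
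\]
with at most $H$ coefficients $a_j\in\F_p^\times$. Partition this sum into
minimal vanishing subsums. Take the one containing $c_1\mu_1^k$, and divide it
by $\mu_1^k$. This gives a nondegenerate solution $g$ of a unit equation. Its
{\em type} records which indices $i$ and which coefficients $a_j$ occur, in
order. There are finitely many types, so we may treat one at a time.

{\bf Case 1:} {\em $g_1=(\mu_i/\mu_1)^k$ for some $i\ne1$.} The element
$\mu_i/\mu_1$ has infinite order. So there is a homomorphism
$\theta:\Gamma\to\Z$ which does not vanish on it.

{\bf Case 2:} {\em $g_1=x^y\mu_1^{-k}$ for some $y$.} By \eqref{E:soliton},
$\mu_1$ has infinite order modulo the group of monomials $x^y$. So there is a
homomorphism $\theta:\Gamma\to\Z$ which vanishes on these monomials but not on
$\mu_1$.

In both cases $\theta(g_1)=\vartheta k$, for a nonzero integer $\vartheta$
depending only on the type. The class of $g$ modulo $\Gamma^{p^l}$ thus leaves
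at most $|\vartheta|$ possibilities for $k$ modulo $p^l$. By Lemma \ref{L:unit},
the integers $k$ in question occupy at most $C(l+1)^C$ residue classes modulo
$p^l$, with $C$ independent of $l$. For an interval of length $M$, take the
least $l$ with $p^l>M$.
\end{proof}

\section{Harmonic Mixing of Quantum States}\label{S:HM}

A symmetry operator and the charged operators inside its support cannot both
have large expectations; see Levin \cite{Lev} for inequalities of this kind in
spin chains. We use this principle with an arbitrary Pauli string in the role of
the symmetry. In a mixed state, all charged operators may have expectation zero.
We then multiply them by elements of the commutant $\M'$. A related local
diagnostic for mixed states appears in \cite{DLW}.

\subsection{Frozen Strings}

Let $\varphi$ be shift-invariant. Call $u\in P$ {\bf detectable} if
$\ip{\Omega}{TW(u)\Omega}\neq0$ for some $T\in\M'$. For example, $u$ is
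detectable if $\varphi(W(u))\ne0$. Shifts of detectable elements are detectable,
because $U_y$ normalizes $\M'$. The {\bf frozen module} of $\varphi$ is
\[
 F_\varphi=\{w\in P:\ \omega(u,w)=0\text{ for every detectable }u\}.
\]

\begin{lemma}\label{L:frozen}
\begin{enumerate}
\item[(a)] $F_\varphi$ is a saturated isotropic submodule of $P$.
\item[(b)] There are detectable $u_1,\dots,u_s$ such that $F_\varphi$ is the
kernel of the map
\[
 S_\varphi:P\to R^s,\qquad S_\varphi w=(\syn{u_1}{w},\dots,\syn{u_s}{w}).
\]
\item[(c)] If $\varphi$ is a factor state, then $F_\varphi$ is the set of
stabilizers of $\varphi$.
\item[(d)] If $\Omega$ is separating for $\M$, then $F_\varphi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By shift invariance, $F_\varphi$ is the common kernel of the $R$-linear forms
$\syn{u}{\cdot}$ with $u$ detectable. So it is a saturated submodule. Choosing a
maximal $Q$-linearly independent set of these forms gives (b).

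Let $e\in\M$ be the projection onto the closure of $\M'\Omega$. For
$T_1,T_2\in\M'$ we have
$\ip{T_1\Omega}{W(u)T_2\Omega}=\ip{\Omega}{T_1^*T_2W(u)\Omega}$. Hence $u$ is
detectable if and only if $eW(u)e\ne0$. If $\Omega$ is separating, then $e=1$,
so every $u$ is detectable. This gives (d).

Now let $z\in F_\varphi$ and $W=W(z)$. For each $u\in P$, either $W(u)$ commutes
with $W$, or $eW(u)e=0$. In both cases $eW^*W(u)We=eW(u)e$. By linearity and
weak continuity,
\begin{equation}\label{E:frozen}
 eW^*AWe=eAe\qquad\text{for all }A\in\M.
\end{equation}
Taking $A=e$ shows that $W$ maps $e\mathcal H$ into itself. Since $W^p$ is a
scalar, $We=eWe$ is a unitary of $e\mathcal H$. In particular $eWe\neq0$, so $z$
is detectable. Thus $F_\varphi$ is isotropic, and (a) follows.

By \eqref{E:frozen}, the unitary $We$ lies in the centre of $e\M e$. If $\M$ is
a factor, then so is $e\M e$. Then $We$ is a multiple of $e$, and $z$ is a
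stabilizer. Conversely, let $w$ be a stabilizer. For $u\in P$ and $T\in\M'$,
\[
 \ip{\Omega}{TW(u)\Omega}=\ip{W(w)\Omega}{TW(u)W(w)\Omega}
 =\zeta^{\omega(u,w)}\ip{\Omega}{TW(u)\Omega}.
\]
So $\omega(u,w)=0$ whenever $u$ is detectable. This proves (c).
\end{proof}

\subsection{Mixing States}

\begin{thm}\label{T:HM}
Let $\varphi$ be a mixing state. For every $\epsilon>0$ there is an $H$ such
that, for all $w\in P$,
\[
 \wt(S_\varphi w)> H\quad\Longrightarrow\quad|\varphi(W(w))|<\epsilon .
\]
\end{thm}

\begin{proof}
It is enough to fix a detectable $u$, and to show that $\varphi(W(w))\to0$ as
$\wt\syn{u}{w}\to\infty$. Choose $T\in\M'$ so that $B=TW(u)$ has
$c:=\ip{\Omega}{B\Omega}\ne0$. Write
\[
 B\Omega=c\,\Omega+\xi,\qquad B^*\Omega=\bar c\,\Omega+\eta,\qquad
 \xi,\eta\perp\Omega .
\]
Given $w$, there are a nonzero $j\in\F_p$ and a finite set $Y\subset\Z^D$ with
$|Y|\ge\wt\syn{u}{w}/(p-1)$, such that $\omega(x^yu,w)=j$ for all $y\in Y$. Put
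\[
 B_Y=\frac1{|Y|}\sum_{y\in Y}U_yBU_y^*,\qquad
 \xi_Y=\frac1{|Y|}\sum_{y\in Y}U_y\xi,\qquad
 \eta_Y=\frac1{|Y|}\sum_{y\in Y}U_y\eta .
\]
Then $B_Y\Omega=c\,\Omega+\xi_Y$ and $B_Y^*\Omega=\bar c\,\Omega+\eta_Y$.

Each $U_yBU_y^*$ is the product of $W(x^yu)$ and an element of $\M'$. Hence
$B_YW(w)=\zeta^jW(w)B_Y$. Take the expectation of this identity in $\Omega$:
\[
 c\,\varphi(W(w))+\ip{\eta_Y}{W(w)\Omega}
 =\zeta^j\Bigl(c\,\varphi(W(w))+\ip{\Omega}{W(w)\xi_Y}\Bigr).
\]
Therefore
\begin{equation}\label{E:key}
 |\varphi(W(w))|\ \le\ \frac{\|\xi_Y\|+\|\eta_Y\|}{|c|\,|1-\zeta|}.
\end{equation}

Fix $\delta>0$. By mixing, the number $n_\delta$ of $y\in\Z^D$ with
$|\ip{\xi}{U_y\xi}|>\delta$ is finite. Expanding the square gives
$\|\xi_Y\|^2\le\delta+n_\delta\|\xi\|^2/|Y|$. So $\|\xi_Y\|\to0$ as
$|Y|\to\infty$, whatever the shape of $Y$. The same holds for $\eta_Y$, and
\eqref{E:key} finishes the proof.
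\end{proof}

\subsection{Inhomogeneous States}

For short-range entangled states of full rank, shift invariance is not needed.
Let $\Lambda_y$ be the cube of side $2\varrho+1$ centred at $y$. An automorphism
$\beta$ of $\A$ has {\bf range} $\varrho$ if it maps the observables at each
site $y$ to observables on $\Lambda_y$. It need not be Clifford, nor commute
with the shifts.

\begin{prop}\label{P:inhom}
Let $\beta$ have range $\varrho$. Let $\varphi_0=\bigotimes_y\varphi_y$ be a
product state with $\varphi_y\ge\kappa\,\tr$ for all $y$, where $0<\kappa<1$.
Put $\kappa'=\kappa^{(2\varrho+1)^D}$. Then
\[
 |\varphi_0(\beta W(w))|\le(1-\kappa')^{\wt(w)/(4\varrho+1)^D}
 \qquad\text{for all }w\in P.
\]
\end{prop}

\begin{proof}
Choose at least $\wt(w)/(4\varrho+1)^D$ sites $y$ in the support of $w$ whose
cubes $\Lambda_y$ are disjoint. On each of these cubes, write $\varphi_0$ as
$\kappa'\,\tr+(1-\kappa')\psi_y$, where $\psi_y$ is a state. Expanding expresses
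$\varphi_0$ as a convex combination of states.

Consider a term in which some cube $\Lambda_y$ carries the trace. Choose $u$
supported at $y$ with $\omega(u,w)\ne0$. Conjugation by $\beta W(u)$ preserves
this term, and multiplies $\beta W(w)$ by a nontrivial phase. So the term
vanishes on $\beta W(w)$. Only one term remains, and its coefficient is at most
the stated bound.
\end{proof}

\section{Limit States}\label{S:main}

We now combine diffusion with harmonic mixing.

\begin{thm}\label{T:strong}
Let $\alpha$ be a soliton-free CCA. Then $\alpha$ strongly thermalizes every
mixing state $\varphi$ with $F_\varphi=0$. In particular, it strongly
thermalizes:
\begin{enumerate}
\item every shift-invariant factor state, pure or mixed, which has no nonzero
stabilizer;
\item every mixing KMS state, for any dynamics and any positive temperature.
\end{enumerate}
It also strongly thermalizes the states $\varphi_0\circ\beta$ of Proposition
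\ref{P:inhom}.
\end{thm}

\begin{proof}
If $F_\varphi=0$, then $S_\varphi$ is injective. For $v\neq0$, Proposition
\ref{P:all} gives $\wt(S_\varphi L^nv)\to\infty$. Theorem \ref{T:HM} then gives
$\varphi(W(L^nv))\to0$. The Pauli strings span a dense subspace, so
$\varphi\circ\alpha^n\to\tr$.

Item 1 follows from Lemma \ref{L:frozen}(c). Item 2 follows from Lemma
\ref{L:frozen}(d), since the GNS vector of a KMS state is separating
\cite[Cor.~5.3.9]{BR}. For the last assertion, use Proposition \ref{P:all} with
$S$ the identity, and Proposition \ref{P:inhom}.
\end{proof}

For example, if a pure state satisfies item 1, then the entanglement entropy of
every finite region converges to its maximum possible value.

When $F_\varphi\ne0$, only the part of it which the dynamics preserves can
affect the limit. With $m=m(L)$ as in \S\ref{S:density}, define
\[
 F^\infty_\varphi=\{w\in P:\ L^{km}w\in F_\varphi\text{ for all }k\geq0\},\qquad
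 \varphi_\infty=\varphi\circ E_{F^\infty_\varphi}.
\]
The module $F^\infty_\varphi$ is saturated and isotropic. It contains
$L^mF^\infty_\varphi$, which is saturated and has the same rank. Hence
$L^mF^\infty_\varphi=F^\infty_\varphi$. Our main result is the following.

\begin{thm}\label{T:limit}
Let $\alpha$ be a soliton-free CCA, and let $\varphi$ be a mixing state.
\begin{enumerate}
\item[(a)] For every $A\in\A$ and $\epsilon>0$, the set
$\{n\in\N:\ |\varphi(\alpha^nA)-\varphi_\infty(\alpha^nA)|\ge\epsilon\}$ is thin.
In particular, if $F^\infty_\varphi=0$, then $\alpha$ weakly thermalizes
$\varphi$.
\item[(b)] Suppose that $\varphi$ is a factor state. Then
$|\varphi_\infty(W(w))|$ equals $1$ for $w\in F_\varphi^\infty$ and $0$
otherwise, and the sequence $\varphi_\infty\circ\alpha^n$ is periodic.
\item[(c)] A shift-invariant factor state fails to be weakly thermalized if and
only if there are $v\neq0$ and $k\ge1$ such that $L^{kn}v$ is a stabilizer for
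every $n\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (a)]
By linearity and density, we may assume $A=W(v)$. It suffices to consider one
residue class $n=a+km$ at a time, where $0\le a<m$.

{\bf Case 1:} {\em $L^av\in F^\infty_\varphi$.} Then $L^nv\in F^\infty_\varphi$
for all these $n$, and the two expectations are equal.

{\bf Case 2:} {\em $L^av\notin F^\infty_\varphi$.} Then
$L^nv\notin F^\infty_\varphi$ for all these $n$, so
$\varphi_\infty(\alpha^nA)=0$. Moreover $L^{km}L^av\notin F_\varphi$ for some
$k\ge0$. By Lemma \ref{L:frozen}(b), one of the sequences
$k\mapsto\syn{u_i}{L^{km}L^av}$ is not identically zero. By Proposition
\ref{P:density}, for every $H$ we have $\wt(S_\varphi L^nv)>H$ outside a thin
set. Now apply Theorem \ref{T:HM}.

Finally, if $F^\infty_\varphi=0$, then $\varphi_\infty=\tr$.

\smallskip
{\em Proof of (b).} The first assertion is Lemma \ref{L:frozen}(c). Each state
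$\varphi_\infty\circ\alpha^{km}$ has the same property, and is shift-invariant.
Such a state is multiplicative on the operators $W(z)$, $z\in F^\infty_\varphi$.
So it is determined by its values at $W(z_1),\dots,W(z_r)$, where the $z_i$
generate $F^\infty_\varphi$ as an $R$-module. The value at $W(z_i)$ is a $p$-th
root of the scalar $W(z_i)^p$. Hence there are only finitely many such states.
Since $\alpha$ is invertible, the orbit of $\varphi_\infty$ is periodic.

\smallskip
{\em Proof of (c).} If such $v$ and $k$ exist, then $|\varphi(\alpha^nW(v))|=1$
on a set of positive density. If they do not, then $F^\infty_\varphi=0$ by Lemma
\ref{L:frozen}(c), and (a) applies.
\end{proof}

With one qudit per site, which includes the setting of \cite{GUWZ}, there are no
exceptional states and no exceptional times.

\begin{cor}\label{C:one}
Let $N=1$, and let $D$ and $p$ be arbitrary. A soliton-free CCA strongly
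thermalizes every mixing state, and in particular every shift-invariant pure
state. Its only mixing stationary state is $\tr$.
\end{cor}

\begin{proof}
By Theorem \ref{T:strong}, we may assume that $F_\varphi$ contains some
$z\ne0$. If $\varphi(W(w))\neq0$, then $w$ is detectable, so $\syn{z}{w}=0$. The
kernel of $\syn{z}{\cdot}$ in $Q^2$ is a line.

Let $v\ne0$, and suppose that $L^nv$ and $L^{n'}v$ both lie on this line, with
$n<n'$. Then $L^{n'-n}$ has an eigenvalue in $Q$, which is impossible without
solitons. So $\varphi(\alpha^nW(v))\ne0$ for at most one $n$.
\end{proof}

For larger $N$, exceptional times do occur, even for a pure product state.

\begin{example}\label{Ex:weak}
Let $p=2$, $D=1$, $N=3$, and $f=T^3+xT+1$. Identify the $Z$-part of $P$ with
$R[T]/(f)$, so that $1,T,T^2$ correspond to $Z_1,Z_2,Z_3$ at the origin. Let
$L$ act there by the matrix $A$ of multiplication by $T$. Let it act on the
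$X$-part by $(\bar A^{\top})^{-1}$. Then $L$ preserves $\omega$.

The polynomial $f$ is irreducible, being linear in $x$ with coprime
coefficients. Its roots have degrees $\frac12,\frac12,-1$ at $x=\infty$. So no
root has a power equal to a monomial, and $L$ is soliton-free. No positive power
of a root lies in $Q$, so each such power generates the cubic extension. Hence
$L^m$ acts irreducibly, over $Q$, on each of the two parts.

Let $\varphi$ be the pure product state with $X_1=Z_2=Z_3=1$ at every site. The
space $QF_\varphi$ has dimension $3$, and meets the $Z$-part in dimension $2$.
So it is not $L^m$-invariant. A nonzero $L^m$-invariant subspace has dimension
at least $3$, so $F^\infty_\varphi=0$, and $\varphi$ is weakly thermalized.

However, $T^4=xT^2+T$, so $RT+RT^2$ is closed under squaring and contains every
$T^{2^k}$. Thus $|\varphi(\alpha^{2^k}Z_1)|=1$ for all $k\geq0$.
\end{example}

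\section{Obstructions to Thermalization}\label{S:obs}

Let $V\subset P$ be an isotropic subgroup. A {\bf lift} of $V$ is a homomorphism
$\rho$ from $V$ to the unitaries of $\A$, with $\rho(w)\in\T\,W(w)$. Lifts
exist: rescale the strings of an $\F_p$-basis of $V$ to have order $p$.

For a finite subgroup $V_0\subset V$, the operator
$\Pi_{V_0}=|V_0|^{-1}\sum_{w\in V_0}\rho(w)$ is a projection of trace
$1/|V_0|$. As $V_0$ increases to $V$, the states
$|V_0|\,\tr(\Pi_{V_0}\,\cdot\,)$ converge to a state $\varphi_\rho$. It satisfies
\[
 \varphi_\rho(\rho(w))=1\quad(w\in V),\qquad
 \varphi_\rho(W(w))=0\quad(w\notin V).
\]

Let $G$ be a group of CCA, and write $L_g$ for the matrix of $g\in G$. Suppose
that every $L_g$ preserves $V$. A lift is {\bf equivariant} if
$g(\rho(w))=\rho(L_gw)$ for all $g$ and $w$. In that case $\varphi_\rho$ is
$G$-invariant. The phases may prevent an equivariant lift of $V$ itself, but
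they cancel on a smaller subgroup.

\begin{lemma}\label{L:lift}
Let $r=\sum_yr_yx^y\in R$ be nonzero, with $\sum_yr_y=0$. Suppose that
$x^yV\subset V$ whenever $r_y\ne0$. Then $rV$ has an equivariant lift.
\end{lemma}

\begin{proof}
Take any lift $\rho$ of $V$, and put $\rho'(rw)=\prod_y\tau_y(\rho(w))^{r_y}$.
The factors commute and have order dividing $p$, and multiplication by $r$ is
injective. So $\rho'$ is a lift of $rV$. For $g\in G$ we have
$g(\rho(w))=\varepsilon\rho(L_gw)$, with $\varepsilon^p=1$. Since $g$ commutes
with the shifts,
$g(\rho'(rw))=\varepsilon^{\sum r_y}\rho'(rL_gw)=\rho'(L_g\,rw)$.
\end{proof}

\begin{thm}\label{T:class}
A CCA weakly thermalizes every mixing state if and only if it has no solitons,
and no positive power of its matrix preserves a nonzero isotropic submodule.
\end{thm}

\begin{proof}[Proof of ``$\Leftarrow$'']
For any mixing state, $F^\infty_\varphi$ is isotropic and $L^m$-invariant. So it
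is zero, and Theorem \ref{T:limit}(a) applies.

\smallskip
{\em Proof of ``$\Rightarrow$''.} Suppose first that $L^kv=x^yv$ is a soliton.
Take a shift-invariant product state in which every single-site Pauli string has
nonzero expectation. Then $|\varphi(\alpha^{kn}W(v))|$ is a nonzero constant.

Now suppose that $L^k$ preserves a nonzero isotropic submodule $V$. Replacing
$V$ by $P\cap QV$, we may assume that it is saturated. Let $G$ be the group of
shifts. We choose $r\in R$, coprime to every $x^a-1$ with $a\ne0$, such that
$rV$ has an equivariant lift $\rho$.
\begin{itemize}
\item If $D=1$, take $r=1$. The module $V$ is free, so we can lift an $R$-basis
and extend by shifts and products.
\item If $D\geq2$, take $r=x_1+x_2^2-x_2-1$, and use Lemma \ref{L:lift}. This
polynomial is irreducible and its Newton polytope is not a segment. So it
divides no $x^a-1$ with $a\neq0$.
\end{itemize}
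The state $\varphi_\rho$ is shift-invariant. It is not weakly thermalized,
because $L^k$ preserves its group of stabilizers $rV$.

It remains to check mixing, on a pair of strings $W(w),W(w')$. If $w$ or $w'$
lies in $rV$, then $\varphi_\rho(W(w)\,\tau_yW(w'))$ factorizes for every $y$.
Otherwise it suffices to show that $w+x^yw'\in rV$ for at most one $y$. If this
held for $y\neq y'$, we would have $(x^y-x^{y'})w'\in rV$. By coprimality,
$w'=rw''$ for some $w''\in P$. Then $(x^y-x^{y'})w''\in V$, so $w''\in V$ by
saturation. This contradicts $w'\notin rV$.
\end{proof}

The last result shows that mixing cannot be omitted from Corollary \ref{C:one}.
It disproves the uniqueness suspected in \cite[\S III]{GUWZ}.

\begin{thm}\label{T:nonunique}
Every CCA has a shift-invariant stationary state different from $\tr$.
\end{thm}

\begin{proof}
Suppose that all exponents $y$ occurring in $L$ have $|y|_\infty\le\varrho$. Let
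$q$ be a power of $p$, and let $R_q=\F_p[x_1^{\pm q},\dots,x_D^{\pm q}]$. The
coefficients of the characteristic polynomial of $L^q$ are the $q$-th powers of
those of $L$. So they lie in $R_q$, and the constant term is a unit of $R_q$. By
the Cayley--Hamilton theorem, every $L^{qn}$ with $n\in\Z$ is an $R_q$-linear
combination of those with $0\le n<2N$.

We look for $v\neq0$, supported in the cube $[0,q)^D$, such that
\[
 \omega(v,\,x^{qy}L^{qn}v)=0\qquad\text{for all }y\in\Z^D,\ 0\le n<2N .
\]
The supports are disjoint unless $|y|_\infty\le2N\varrho$. So this is a system
of at most $2N(4N\varrho+1)^D$ homogeneous quadratic equations, in $2Nq^D$
unknowns over $\F_p$. By Chevalley's theorem, there is a nonzero solution once
the number of unknowns exceeds twice the number of equations. Fix such $q$ and
$v$.

Let $G$ be the group generated by $\alpha^q$ and the shifts $\tau_{qy}$. Let $V$
be the $\F_p$-span of the vectors $L_gv$, $g\in G$. Then $\omega(v,V)=0$, and
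$G$ preserves $\omega$, so $V$ is isotropic. Apply Lemma \ref{L:lift} with
$r=x_1^q-1$. We get an equivariant lift $\rho$ of the infinite group $rV$, and a
$G$-invariant state $\varphi_\rho$. The state
\[
 \psi=q^{-D-1}\sum_{0\le n<q}\ \sum_{y\in[0,q)^D}\varphi_\rho\circ\alpha^n\circ\tau_y
\]
is invariant under $\alpha$ and all shifts. For a finite subgroup
$V_0\subset rV$ we have $\psi(\Pi_{V_0})\ge q^{-D-1}$, while
$\tr(\Pi_{V_0})=1/|V_0|$. Taking $V_0$ large shows that $\psi\ne\tr$.
\end{proof}

The proof also shows that shift invariance cannot simply be dropped for pure
states. The states equal to $1$ on $\rho(rV)$ form a nonempty closed face of the
state space. Its extreme points are pure states which are not weakly
thermalized.

\section{Conclusion}

For a soliton-free Clifford automaton and a shift-invariant or periodic factor
state, persistent Pauli stabilizers are the only obstruction to weak
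thermalization. If there are no stabilizers at all, the state thermalizes along
all times. Several questions are not answered here. Which pure short-range
entangled states thermalize when no periodicity is assumed? Can one classify the
stationary states which are ergodic, but not mixing, under the shifts? Our
estimates give no useful rate of convergence; what is the rate for a gapped
ground state? What changes when the dimension of the qudits is composite?
Finally, if solitons are present, does every shift-invariant pure state still
have a Ces\`aro limit?

{\small
\begin{thebibliography}{99}

\bibitem{BR} O.~Bratteli and D.~W.~Robinson. {\em Operator Algebras and Quantum
Statistical Mechanics}, volumes 1 and 2, second edition. Springer, 1987 and 1997.

\bibitem{DM} H.~Derksen and D.~Masser. Linear equations over multiplicative
groups, recurrences, and mixing I. {\em Proc. London Math. Soc.} 104 (2012),
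1045--1083.

\bibitem{DLW} F.~Divi, L.~A.~Lessa and C.~Wang. Local strong-to-weak spontaneous
symmetry breaking. arXiv:2605.28967 (2026).

\bibitem{GUWZ} J.~G\"utschow, S.~Uphoff, R.~F.~Werner and Z.~Zimbor\'as. Time
asymptotics and entanglement generation of Clifford quantum cellular automata.
{\em J. Math. Phys.} 51 (2010), 015203.

\bibitem{HST} B.~Hellouin de Menibus, V.~Salo and G.~Theyssier. Characterizing
asymptotic randomization in abelian cellular automata. {\em Ergodic Theory
Dynam. Systems} 40 (2020), 923--952.

\bibitem{Kap} A.~Kapustin. On thermalization in many-body classical Floquet
systems. arXiv:2603.13631 (2026).

\bibitem{KR} A.~Kapustin and D.~Radamovich. Chaos and thermalization in
Clifford--Floquet dynamics. arXiv:2601.00511 (2026).

\bibitem{Lang} S.~Lang. {\em Fundamentals of Diophantine Geometry}. Springer,
1983.

\bibitem{Lev} M.~Levin. Constraints on order and disorder parameters in quantum
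spin chains. {\em Comm. Math. Phys.} 378 (2020), 1081--1106.

\bibitem{PY1} M.~Pivato and R.~Yassawi. Limit measures for affine cellular
automata. {\em Ergodic Theory Dynam. Systems} 22 (2002), 1269--1287.

\bibitem{PY2} M.~Pivato and R.~Yassawi. Limit measures for affine cellular
automata II. {\em Ergodic Theory Dynam. Systems} 24 (2004), 1961--1980.

\bibitem{Cat} Quantum many-body cat maps and the Second Law of Thermodynamics.
Preprint, arXiv:2612.18063 (2026).

\bibitem{SVW} D.-M.~Schlingemann, H.~Vogts and R.~F.~Werner. On the structure of
Clifford quantum cellular automata. {\em J. Math. Phys.} 49 (2008), 112104.

\bibitem{Vol} J.~F.~Voloch. The equation $ax+by=1$ in characteristic $p$. {\em
J. Number Theory} 73 (1998), 195--200.

\end{thebibliography}}

\end{document}
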